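\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\title{A Short Proof of the Erd\H{o}s--Chv\'atal Simplex Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $2\le d<k$ and $(d+1)k\le dv$, the full stars are the only
largest families of $k$-subsets of $[v]$ without a $d$-simplex.
This is the Erd\H{o}s--Chv\'atal simplex conjecture, whose proof
was recently completed by Huang. We give a short proof by one
weighted double count, which assumes no earlier case of the
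conjecture. The same argument proves the stronger
simplex-cluster theorem of Wu and Feng.

\medskip
\textbf{2020 MSC:} Primary 05D05; Secondary 05C65, 05C50.

\textbf{Keywords:} Erd\H{o}s--Chv\'atal simplex conjecture;
Simplex-cluster; Erd\H{o}s--Ko--Rado theorem; Kneser graph.
\end{abstract}

\section{Introduction}

We write $V=[v]=\{1,\ldots,v\}$ for the ground set and
$\binom Vk$ for the collection of its $k$-subsets. For
$\alpha\in V$, the $\binom{v-1}{k-1}$ sets in
\[
 \mathcal S_\alpha=\Bigl\{A\in\binom Vk:\alpha\in A\Bigr\}
\]
form the \emph{full star} with centre $\alpha$. A family with no
two disjoint members is called \emph{intersecting}. By the
Erd\H{o}s--Ko--Rado (EKR) theorem \cite{EKR}, no intersecting
subfamily of $\binom Vk$ is larger than a full star when $v\ge2k$.

Erd\H{o}s \cite{Erdos} asked whether stars remain optimal when
one forbids a \emph{triangle}, that is, three sets that meet in
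pairs but have no common point. Chv\'atal \cite{Chvatal} posed
the question for any number of sets. Distinct sets
$A_1,\ldots,A_{d+1}$ form a \emph{$d$-simplex} if every $d$ of
them have a common point but all $d+1$ do not. A family with no
$d$-simplex is \emph{$d$-simplex-free}; full stars are the
obvious examples.

\begin{conjecture}[Erd\H{o}s--Chv\'atal]\label{conj:EC}
Suppose that $2\le d<k$ and $(d+1)k\le dv$. Then every
$d$-simplex-free family $\F\subseteq\binom Vk$ satisfies
\[
 |\F|\le\binom{v-1}{k-1},
\]
and the full stars are exactly the families attaining this bound.
\end{conjecture}

Chv\'atal \cite{Chvatal} settled the case $k=d+1$, and for
$k>(d-1)v/d$ the bound follows from an intersection theorem of
Frankl \cite{Frankl}. The conjecture was proved for $v>v_0(k)$
by Frankl and F\"uredi \cite{FF}, for $d=2$ by Mubayi and
Verstra\"ete \cite{MV}, and for $v>v_0(d)$ by Keller and Lifshitz
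\cite{KL}. Keevash and Mubayi \cite{KM} treated a range in which
$k$ is linear in $v$. They also conjectured that it is enough to
forbid \emph{$d$-simplex-clusters}, the $d$-simplices whose union
has at most $2k$ points. Lifshitz \cite{Lifshitz} confirmed this
for $k\ge\zeta v$ and $v>v_0(d,\zeta)$, and Currier
\cite{Currier} did so for $d\ge3$ and $v\ge2k-d+2$.

Two recent papers reach all parameters. Huang \cite{Huang}
completed the proof of Conjecture~\ref{conj:EC} by composing
irredundant covers. That proof relies on the theorems of
Chv\'atal and of Mubayi and Verstra\"ete and on four results from
\cite{Currier}, and it treats three further ranges and one
exceptional triple. Wu and Feng \cite{WF} then proved the
simplex-cluster conjecture by induction on $d$. They use a
refined cycle inequality for $d=2$, the least eigenvalue of the
Kneser graph for $v\le2k-d$, a separate count with two
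exceptional cases for $v=2k-d+1$, and Currier's theorem for
larger $v$.

Our purpose is to prove both results by one short argument.

\begin{theorem}[\cite{Huang,WF}]\label{thm:main}
Conjecture~\ref{conj:EC} is true. It remains true if $\F$ is only
assumed to contain no $d$-simplex-cluster.
\end{theorem}

We cut a member $A$ of $\F$ into parts and try to replace each
part by points outside $A$ without leaving $\F$. Each part
receives a weight, which is large when it has few replacements.
The absence of simplices forces the weights of the parts to add
up to at least $v$. On the other hand, a weighted form of the EKR
inequality shows that the total weight of $\F$, averaged over the
partitions, is at most $k\binom vk$. This gives
$v|\F|\le k\binom vk$, which is the required bound. At equality,
parts of the sets \emph{outside} $\F$ can always be replaced, and
this identifies the star. There is no induction and there are no
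exceptional parameters. The only result quoted without proof is
the uniqueness statement in the EKR theorem.

Several ingredients come from earlier work. Summing an EKR-type
inequality over links is Currier's strategy, and our way of
building a simplex extends \cite[Lemma~1]{Currier}, where the
parts have sizes $1,\ldots,1,k-d$. Replacing the parts of a
general partition also underlies the $\mathbf a$-clusters of
F\"uredi and \"Ozkahya \cite{FO}. For $d=2$, Wu and Feng
\cite[Lemma~3.2]{WF} observed that the two singleton parts must
have the same unique replacement. Huang averages over partitions
of the ground set, and the appeal to EKR that ends our Case~1 is
the one that ends \cite[Lemma~3.1]{Huang}. The simplification
comes from using one weight for parts of every size, and from
applying the simplex construction to non-members as well as
members.

Section~\ref{sec:preliminaries} contains two classical facts and
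the definition of the weight. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:preliminaries}

We need the uniqueness part of the EKR theorem \cite{EKR,GM} at
one place, to identify the extremal families when $k>(d-1)v/d$.

\begin{lemma}\label{lem:ekr}
If $r\ge1$ and $v>2r$, then an intersecting family of
$\binom{v-1}{r-1}$ sets in $\binom Vr$ consists of all $r$-sets
through some point.
\end{lemma}

The second fact concerns the least eigenvalue of the Kneser graph
\cite{Lovasz,GM}. We include a standard proof.

\begin{lemma}\label{lem:kneser}
Let $1\le u\le r$ and $|W|=u+r$. Let $P$ be the matrix indexed by
$\binom Wu$ in which $P_{C,X}=1/\binom ru$ if
$C\cap X=\varnothing$, and $P_{C,X}=0$ otherwise. Then
$Q=uI+rP$ is positive semidefinite, and $Q\one=(u+r)\one$ for the
all-ones vector $\one$.
\end{lemma}
\begin{proof}
The matrix $P$ is symmetric with row sums $1$, so it suffices to
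show that its eigenvalues are at least $-u/r$. For $T\subseteq W$
with $|T|=t\le u$, let $g_T$ be the indicator vector of the
$u$-sets containing $T$, and put $c_t=\binom ut/\binom rt$. The
entry $(Pg_T)(C)$ is the probability that a random $u$-subset of
$W\setminus C$ contains $T$. This is $c_t$ if
$C\cap T=\varnothing$ and $0$ otherwise, so inclusion--exclusion
gives
\[
 Pg_T=c_t\sum_{T'\subseteq T}(-1)^{|T'|}g_{T'}.
\]
Hence $P-(-1)^tc_tI$ maps
$L_t=\operatorname{span}\{g_T:|T|\le t\}$ into $L_{t-1}$, where
$L_{-1}=0$. Since $L_u$ is the whole space, every eigenvalue of
$P$ has the form $(-1)^tc_t$. Finally, $c_0=1$ and
$0<c_t\le u/r$ for $1\le t\le u$.
\end{proof}

From now on, fix $\F\subseteq\binom Vk$ and put $r=v-k$. A
\emph{non-member} is a set in $\binom Vk\setminus\F$. Let
$A\in\binom Vk$ be a member or a non-member, and let
$C\subseteq A$ have size $u$, where $1\le u\le r$. A
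\emph{substitute} for $C$ in $A$ is a $u$-set
$X\subseteq V\setminus A$ such that
\[
 (A\setminus C)\cup X\in\F.
\]
Let $\delta(A,C)$ be the number of substitutes divided by
$\binom ru$, and define the \emph{weight}
\[
 w(A,C)=\frac{u(u+r)}{u+r\,\delta(A,C)}.
\]
We have $\delta(A,C)\le1$, and a given point of $V\setminus A$
lies in a proportion $u/r$ of the $u$-subsets of $V\setminus A$.
Therefore
\begin{equation}\label{eq:weights}
 w(A,C)\ge
 \begin{cases}
  u&\text{always},\\
  (u+r)/2&\text{if some point lies in every substitute for $C$},\\
  u+r&\text{if $C$ has no substitute}.
 \end{cases}
\end{equation}
All partitions below are ordered and have parts of size between
$1$ and $r$. The \emph{type} of a partition $(C_1,\ldots,C_b)$ of
$A$ is $(|C_1|,\ldots,|C_b|)$, and its \emph{weight} is
$\sum_iw(A,C_i)$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin by expressing the forbidden configuration in terms of
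substitutes.

\begin{lemma}\label{lem:simplex}
Suppose that $d\ge2$ and that $\F$ contains no
$d$-simplex-cluster. Let $(C_1,\ldots,C_b)$ be a partition of a
set $A\in\binom Vk$ in which every part has a substitute.
\begin{enumerate}
\item[\textup{(i)}] If $b=d$ and $v>dr$, then $A\notin\F$.
\item[\textup{(ii)}] If $b=d+1$ and $|C_1|=|C_2|=1$, then some
point lies in every substitute for every part.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a substitute $X_i$ for each $C_i$, and put
$A_i=(A\setminus C_i)\cup X_i\in\F$. The sets
$A,A_1,\ldots,A_b$ are distinct because their intersections with
$A$ are distinct. Their union has at most $k+\sum_i|X_i|=2k$
points, so any simplex among them is a simplex-cluster. Moreover,
\begin{equation}\label{eq:intersections}
 \bigcap_{i=1}^bA_i=\bigcap_{i=1}^bX_i\subseteq V\setminus A,
 \qquad
 \bigcap_{i\ne j}A_i\supseteq C_j\ne\varnothing
 \quad(1\le j\le b).
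\end{equation}

(i) By \eqref{eq:intersections}, the sets $A,A_1,\ldots,A_d$ have
no common point. Any $d$ of them do have one, since their
complements cover at most $dr<v$ points. They thus form a
$d$-simplex-cluster, and so $A\notin\F$.

(ii) The sets $A_1,\ldots,A_{d+1}$ cannot form a simplex, so
\eqref{eq:intersections} gives $\bigcap_iX_i\ne\varnothing$ for
every choice of substitutes. Fix one choice. Then
$X_1=X_2=\{\alpha\}$ for some point $\alpha$. If we change any
single $X_i$ to another substitute for $C_i$, at least one of
$X_1,X_2$ stays in place. The new substitute must therefore also
contain $\alpha$.
\end{proof}

The next lemma bounds the weights from above, for an arbitrary
family $\F$. It strengthens the inequality of Borg and of
Borg--Leader \cite{Borg,BL} used in \cite[Theorem~3]{Currier}.
The proof is the argument for Hoffman's ratio bound, in its
convex quadratic form (compare \cite{LS}), applied to a vector of
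inverse-degree weights like those in the Caro--Wei bound.

\begin{lemma}\label{lem:link}
Let $1\le u\le\min\{k,r\}$ and $S\in\binom V{k-u}$. Then
\[
 \sum_{A\in\F,\ A\supseteq S}w(A,A\setminus S)
 \le u\binom{u+r}{u}.
\]
If equality holds, then $N\setminus S$ has a substitute in $N$
for every non-member $N\supseteq S$.
\end{lemma}
\begin{proof}
The set $W=V\setminus S$ has $u+r$ points; let $P$ and $Q$ be the
matrices of Lemma~\ref{lem:kneser}. Consider the link
$\Hh=\{C\in\binom Wu:S\cup C\in\F\}$. For every
$C\in\binom Wu$, the substitutes for $C$ in $S\cup C$ are the
members of $\Hh$ disjoint from $C$, so
\[
 \delta(S\cup C,C)=\sum_{X\in\Hh}P_{C,X}.
\]
Put $f(C)=w(S\cup C,C)$ for $C\in\Hh$ and $f(C)=0$ otherwise. The
sum to be bounded is $s=\sum_Cf(C)$. From
$2f(C)f(X)\le f(C)^2+f(X)^2$ and the symmetry of $P$, we get
\[
 f^{\mathsf T}Qf
 \le\sum_{C\in\Hh}\bigl(u+r\,\delta(S\cup C,C)\bigr)f(C)^2
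 =u(u+r)s.
\]
Lemma~\ref{lem:kneser} now yields
\begin{align*}
 0\le(f-u\one)^{\mathsf T}Q(f-u\one)
 &=f^{\mathsf T}Qf-2u(u+r)s+u^2(u+r)\binom{u+r}{u}\\
 &\le u(u+r)\left(u\binom{u+r}{u}-s\right),
\end{align*}
which proves the inequality.

Suppose that $N\supseteq S$ is a non-member in which
$N\setminus S$ has no substitute. Then $N\setminus S$ meets every
member of $\Hh$. Adding $N$ to $\F$ therefore leaves the existing
terms of the sum unchanged and adds a positive term. The enlarged
family also satisfies the inequality, so the inequality is strict
for $\F$.
\end{proof}

Averaging over partitions turns this estimate into a criterion
for the full-star bound.

\begin{lemma}\label{lem:average}
Let $u_1,\ldots,u_b\in\{1,\ldots,r\}$ have sum $k$. Suppose that
every partition of type $(u_1,\ldots,u_b)$ of every member of
$\F$ has weight at least $v$. Then $|\F|\le\binom{v-1}{k-1}$. If
equality holds, then for each $i$ and each non-member $N$, every
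$u_i$-subset of $N$ has a substitute in $N$.
\end{lemma}
\begin{proof}
In a uniformly random partition of $A$ of the given type, the
$i$th part is uniform on $\binom A{u_i}$. Take the expected
weight, sum over $A\in\F$, and group the pairs $(A,C)$ according
to $S=A\setminus C$. By Lemma~\ref{lem:link},
\begin{align*}
 v|\F|
 &\le\sum_{i=1}^b\binom{k}{u_i}^{-1}
      \sum_{A\in\F}\ \sum_{C\in\binom A{u_i}}w(A,C)\\
 &\le\sum_{i=1}^b\binom{k}{u_i}^{-1}
      \binom{v}{k-u_i}\,u_i\binom{u_i+r}{u_i}
  =\sum_{i=1}^bu_i\binom vk
  =v\binom{v-1}{k-1}.
\end{align*}
If the two ends are equal, then equality holds in
Lemma~\ref{lem:link} for every $i$ and every
$S\in\binom V{k-u_i}$. This gives the last assertion.
\end{proof}

It remains to choose the type. The two parts of
Lemma~\ref{lem:simplex} call for two different choices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A full star contains no simplex and has $\binom{v-1}{k-1}$
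members. Now let $\F$ be any family without a
$d$-simplex-cluster; this includes every $d$-simplex-free family.
In terms of $r=v-k$, the hypotheses read $2\le d<k\le dr$.

By \eqref{eq:weights}, a partition in which some part has no
substitute has weight at least $k+r=v$. To apply
Lemma~\ref{lem:average}, we thus need only examine partitions in
which every part has a substitute.

\medskip\noindent
\textbf{Case 1}: $v>dr$, that is, $(d-1)r<k\le dr$.
Use the type
\[
 \bigl(r,\ldots,r,\ k-(d-1)r\bigr)
\]
with $d$ parts. By Lemma~\ref{lem:simplex}(i), each such
partition of a member of $\F$ has a part with no substitute.
Lemma~\ref{lem:average} gives $|\F|\le\binom{v-1}{k-1}$.

Suppose that equality holds. If two non-members $N,N'$ had
disjoint complements, then $C=V\setminus N'$ would be an
$r$-subset of $N$. By Lemma~\ref{lem:average} it would have a
substitute in $N$, necessarily $V\setminus N$, and then
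$N'=(N\setminus C)\cup(V\setminus N)$ would belong to $\F$. So
the complements of the non-members form an intersecting family of
$\binom vk-\binom{v-1}{k-1}=\binom{v-1}{r-1}$ sets of size $r$.
Since $v>dr\ge2r$, Lemma~\ref{lem:ekr} shows that they are all
the $r$-sets through some point $\alpha$. Hence
$\F=\mathcal S_\alpha$.

\medskip\noindent
\textbf{Case 2}: $v\le dr$, that is, $k\le(d-1)r$.
Since $d-1\le k-2\le(d-1)r$, there are
$u_3,\ldots,u_{d+1}\in\{1,\ldots,r\}$ with sum $k-2$. Put
$u_1=u_2=1$ and use the type $(u_1,\ldots,u_{d+1})$. If every
part of such a partition has a substitute, then by
Lemma~\ref{lem:simplex}(ii) and \eqref{eq:weights} its weight is
at least
\[
 \sum_{i=1}^{d+1}\frac{u_i+r}{2}
 =\frac{k+(d-1)r}{2}+r\ge k+r=v.
\]
Lemma~\ref{lem:average} again gives $|\F|\le\binom{v-1}{k-1}$.

Suppose that equality holds, and let $N$ be any non-member. By
Lemma~\ref{lem:average}, every part of every partition of $N$ of
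our type has a substitute. Any two points of $N$ can serve as the
first two parts, so by Lemma~\ref{lem:simplex}(ii) they have the
same unique substitute. Thus there is a point
$\alpha(N)\notin N$ such that, for all $\beta\in N$ and
$\gamma\in V\setminus N$,
\begin{equation}\label{eq:centre}
 (N\setminus\{\beta\})\cup\{\gamma\}\in\F
 \quad\Longleftrightarrow\quad \gamma=\alpha(N).
\end{equation}
Fix a non-member $N$, which exists since $|\F|<\binom vk$, and
write $\alpha=\alpha(N)$. Let $\beta\in N$ and
$\gamma\notin N\cup\{\alpha\}$. By \eqref{eq:centre}, the set
$N'=(N\setminus\{\beta\})\cup\{\gamma\}$ is a non-member, while
\[
 (N'\setminus\{\gamma\})\cup\{\alpha\}
 =(N\setminus\{\beta\})\cup\{\alpha\}\in\F.
\]
Hence $\alpha(N')=\alpha$, and the step can be repeated from
$N'$. Every $k$-subset of $V\setminus\{\alpha\}$ is reached from
$N$ by such exchanges, so none of these sets belongs to $\F$.
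Therefore $\F\subseteq\mathcal S_\alpha$, and comparing sizes
gives $\F=\mathcal S_\alpha$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Borg}
P.~Borg, A short proof of a cross-intersection theorem of Hilton,
\emph{Discrete Math.} \textbf{309} (2009), 4750--4753.

\bibitem{BL}
P.~Borg and I.~Leader, Multiple cross-intersecting families of
signed sets, \emph{J. Combin. Theory Ser. A} \textbf{117} (2010),
583--588.

\bibitem{Chvatal}
V.~Chv\'atal, An extremal set-intersection theorem,
\emph{J. London Math. Soc. (2)} \textbf{9} (1974), 355--359.

\bibitem{Currier}
G.~Currier, New results on simplex-clusters in set systems,
\emph{Combinatorica} \textbf{41} (2021), 495--506;
arXiv:2001.01812.

\bibitem{Erdos}
P.~Erd\H{o}s, Topics in combinatorial analysis, in
\emph{Proc. Second Louisiana Conf. on Combinatorics, Graph Theory
and Computing}, 1971, 2--20.

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko and R.~Rado, Intersection theorems for
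systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)}
\textbf{12} (1961), 313--320.

\bibitem{Frankl}
P.~Frankl, On Sperner families satisfying an additional
condition, \emph{J. Combin. Theory Ser. A} \textbf{20} (1976),
1--11.

\bibitem{FF}
P.~Frankl and Z.~F\"uredi, Exact solution of some Tur\'an-type
problems, \emph{J. Combin. Theory Ser. A} \textbf{45} (1987),
226--262.

\bibitem{FO}
Z.~F\"uredi and L.~\"Ozkahya, Unavoidable subhypergraphs:
$\mathbf a$-clusters, \emph{J. Combin. Theory Ser. A}
\textbf{118} (2011), 2246--2256.

\bibitem{GM}
C.~Godsil and K.~Meagher, \emph{Erd\H{o}s--Ko--Rado Theorems:
Algebraic Approaches}, Cambridge University Press, 2016.

\bibitem{Huang}
J.~Huang, The Erd\H{o}s--Chv\'atal simplex conjecture,
arXiv:2609.14470 (2026).

\bibitem{KM}
P.~Keevash and D.~Mubayi, Set systems without a simplex or a
cluster, \emph{Combinatorica} \textbf{30} (2010), 175--200.

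\bibitem{KL}
N.~Keller and N.~Lifshitz, The junta method for hypergraphs and
the Erd\H{o}s--Chv\'atal simplex conjecture, \emph{Adv. Math.}
\textbf{392} (2021); arXiv:1707.02643.

\bibitem{Lifshitz}
N.~Lifshitz, On set systems without a simplex-cluster and the
junta method, \emph{J. Combin. Theory Ser. A} \textbf{170}
(2020); arXiv:1804.01026.

\bibitem{Lovasz}
L.~Lov\'asz, On the Shannon capacity of a graph,
\emph{IEEE Trans. Inform. Theory} \textbf{25} (1979), 1--7.

\bibitem{LS}
C.~J.~Luz and A.~Schrijver, A convex quadratic characterization
of the Lov\'asz theta number, \emph{SIAM J. Discrete Math.}
\textbf{19} (2005), 382--387.

\bibitem{MV}
D.~Mubayi and J.~Verstra\"ete, Proof of a conjecture of Erd\H{o}s
on triangles in set-systems, \emph{Combinatorica} \textbf{25}
(2005), 599--614.

\bibitem{WF}
Y.~Wu and L.~Feng, The Keevash--Mubayi simplex-cluster
conjecture, arXiv:2610.08567 (2026).

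\end{thebibliography}

\end{document}
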